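\documentclass[11pt, letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin = 1 in]{geometry}

\setlist[enumerate]{leftmargin = *}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{corollary}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\bk}{\mathbb{K}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\vv}{\mathrm{V}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\bar\otimes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
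\newcommand{\cs}{\ensuremath{C^*}}
\DeclareMathOperator{\Jac}{Jac}

\title[Stone--von Neumann Uniqueness and Strong Regularity]{Stone--von Neumann Uniqueness and Strong Regularity\\ for Locally Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hall, Huang, Krajczok, and Tobolski proved a covariant Stone--von Neumann theorem for maximal actions of regular locally compact quantum groups on elementary \cs-algebras, together with a partial converse. We characterize the dynamical systems for which the theorem holds, with no assumption on the quantum group, the algebra, or the action. A system $(\GG,A,\alpha)$ is Stone--von Neumann unique if and only if $\wh\GG^\op\ltimes(\GG\ltimes A)$ is elementary, if and only if $A$ is elementary and Takesaki--Takai duality holds for the reduced crossed products. For regular $\GG$ the only condition is that $A$ be elementary. The main step is to show that maximality is automatic. In particular, every regular locally compact quantum group is strongly regular, which answers a question of Vaes. We also construct a Stone--von Neumann unique system whose quantum group is not regular.
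\end{abstract}

\maketitle

\section{Introduction}

The Stone--von Neumann Theorem says that the Weyl commutation relation has one irreducible solution, and that every other solution is a multiple of it. Mackey \cite{Mac} extended the theorem to locally compact groups, and Rieffel \cite{Rie} traced it to the fact that the full crossed product of a group acting on itself by translation is an algebra of compact operators. Huang and Ismert \cite{HI} and then Hall, Huang, and Quigg \cite{HHQ} added a coefficient algebra to the picture, and classified the Heisenberg representations of actions and of maximal coactions of groups on elementary \cs-algebras.

Hall, Huang, Krajczok, and Tobolski \cite{HHKT} carried this program to locally compact quantum groups. They call a dynamical system $(\GG,A,\alpha)$ \emph{Stone--von Neumann unique} if each of its Heisenberg representations is a multiple of the Schr\"odinger representation, and they prove that this is so when $\GG$ is regular, $A$ is elementary, and $\alpha$ is maximal. Their main result goes in the other direction: if the system is Stone--von Neumann unique and $A$ has a faithful state, then the spectrum of $\wh\GG^\op\ltimes(\GG\ltimes A)$ is a single point. They deduce that $A$ is elementary if it is separable and $\alpha$ is trivial, and that $\alpha$ is maximal if $\GG$ is regular and $A$ has a faithful state.

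For $A=\bc$ and regular $\GG$, they find that uniqueness is equivalent to \emph{strong regularity}. This notion is due to Vaes \cite{Vae}. Regularity means that the reduced crossed product of $\GG$ by its translation action is elementary, and strong regularity means the same for the full crossed product. In the remark following \cite[Definition 2.11]{Vae}, Vaes notes that the standard regular examples are strongly regular and leaves open whether this is always the case. To our knowledge the question has remained open. Strong regularity is still a hypothesis in, for example, the recent work of Crann, De Ro, and Krajczok \cite{CDK}.

In this article we answer the question and complete the classification. Our main result, Theorem~\ref{main}, states that for an arbitrary dynamical system with $A\ne0$, Stone--von Neumann uniqueness holds if and only if $\wh\GG^\op\ltimes(\GG\ltimes A)$ is elementary, and that this happens if and only if $A$ is elementary and the Schr\"odinger representation has image $\bk(L^2(\GG))\ot A$. The last condition involves only the reduced theory, and regular quantum groups always satisfy it. Behind this lies Theorem~\ref{faithful}: the Schr\"odinger representation is faithful as soon as the self-adjoint elements of its image have countable spectrum. It follows that every action of a regular quantum group on an elementary \cs-algebra is maximal, and that \emph{every regular locally compact quantum group is strongly regular}.

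We fix conventions in \S\ref{prelim}. In \S\ref{hrep} we prove an inequality which controls a polynomial in an arbitrary Heisenberg representation by the geometric mean of its norm in the Schr\"odinger representation and a quantity that is at most exponential in the degree. In \S\ref{sec:main} we insert polynomials which are smaller than any given exponential on a countable spectrum, and obtain the results above. The use of such polynomials is classical in potential theory, and in Banach algebras goes back to Halmos \cite{Hal}. Interpolating between the spectral radii of a convolution operator is familiar from the harmonic analysis of groups; see Samei and Wiersma \cite{SW} and their references. The new ingredient is the inequality of \S\ref{hrep}, which requires neither compact supports nor growth estimates. Finally, in \S\ref{sec:example} we show that uniqueness does not force $\GG$ to be regular, so the duality condition in the main theorem cannot be replaced by regularity.

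\section{Preliminaries}\label{prelim}

We mostly follow the conventions of \cite{HHKT}. Representations of \cs-algebras are nondegenerate and are extended to multiplier algebras without comment. Inner products are linear in the second variable, $\omega_\zeta=\la\zeta,\cdot\,\zeta\ra$, and $[X]$ is the closed linear span of $X$. We regard a vector $\zeta$ also as the operator $t\mapsto t\zeta$, with adjoint $\zeta^*$. We use leg numbering, and $\chi$ is the flip on a tensor product of algebras. No separability is assumed.

\subsection{Hilbert Modules and Elementary Algebras}

A \cs-algebra is \emph{elementary} if it is isomorphic to $\bk(H_0)$ for a nonzero Hilbert space $H_0$. For $A=\bk(H_0)$, the functor $X\mapsto X\ot_AH_0$ is an equivalence from Hilbert $A$-modules to Hilbert spaces, which respects adjointable operators and direct sums. We need two standard facts.

\begin{Lem}\label{elem}
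A nonzero \cs-algebra $D$ is elementary if and only if all its representations on Hilbert spaces are multiples of one irreducible representation.
\end{Lem}

\begin{proof}
Necessity is well known. Conversely, if every representation is a multiple of the irreducible representation $\theta$, then every nonzero representation is faithful, so $D$ is simple. Moreover every representation is of type I. By Sakai's theorem (\cite{Sak}, \cite[\S6.8]{Ped}), which does not require separability, $\theta(D)$ then contains the compact operators. By simplicity it is equal to them.
\end{proof}

\begin{Lem}\label{schur}
Let $\mc S\subseteq\bb(K)$ have commutant $\bc1$, and let $Y_1,Y_2$ be Hilbert modules over the same \cs-algebra. An adjointable operator $T\colon K\ot Y_1\to K\ot Y_2$ which commutes with $\mc S\ot1$ has the form $1\ot T_0$.
\end{Lem}

\begin{proof}
For $y_i\in Y_i$ and a bounded functional $\phi$ on the coefficient algebra, the form $(\xi,\eta)\mapsto\phi(\la\xi\ot y_2,T(\eta\ot y_1)\ra)$ is given by an operator in $\mc S'$, hence by a scalar. So we may take $T_0=(\xi_0^*\ot1)T(\xi_0\ot1)$ for any unit vector $\xi_0$.
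\end{proof}

A \cs-algebra is \emph{scattered} if its bidual is a product of type I factors \cite{Jen}. This holds if and only if every self-adjoint element has countable spectrum \cite{Hur}. Elementary algebras are scattered, and if $A$ is scattered then so is $\bk(H_0)\ot A$.

\subsection{Locally Compact Quantum Groups}

Our references are \cite{KV1,KV2}. Fix a locally compact quantum group $\GG$ and put $H=L^2(\GG)$. The algebras $L^\infty(\GG)$ and $L^\infty(\wh\GG)$ are in standard form on $H$, so all their normal functionals are vector functionals. The Kac--Takesaki operator $\ww\in L^\infty(\GG)\vot L^\infty(\wh\GG)$ and its dual $\wh\ww=\chi(\ww^*)$ implement the comultiplications:
\[
\Delta(x)=\ww^*(1\ot x)\ww,\qquad \wh\Delta(y)=\wh\ww^*(1\ot y)\wh\ww .
\]
We write $\nu\star\mu=(\nu\ot\mu)\wh\Delta$ for the convolution on $L^1(\wh\GG)$. The right Haar weight $\wh\psi$ of $\wh\GG$ is normal, semifinite, and faithful, and
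\begin{equation}\label{inv}
\wh\psi\bigl((\id\ot\mu)\wh\Delta(y)\bigr)=\mu(1)\,\wh\psi(y)\qquad(y\in L^\infty(\wh\GG)^+,\ \mu\in L^1(\wh\GG)^+).
\end{equation}
Let $\wh\Gamma\colon\mathfrak N_{\wh\psi}\to H$ be its GNS map. The right regular representation $\wh\vv\in L^\infty(\GG)'\vot L^\infty(\wh\GG)$ of $\wh\GG$ is determined by
\begin{equation}\label{rightreg}
(\id\ot\omega)(\wh\vv)\,\wh\Gamma(y)=\wh\Gamma\bigl((\id\ot\omega)\wh\Delta(y)\bigr)\qquad(y\in\mathfrak N_{\wh\psi},\ \omega\in L^1(\wh\GG)).
\end{equation}
These slices of $\wh\vv$ are dense in $C_0(\GG^c)=JC_0(\GG)J$. Since $L^\infty(\GG)\cap L^\infty(\wh\GG)'=\bc1$, the algebras $C_0(\GG^c)$ and $C_0(\wh\GG)$ together act irreducibly on $H$.

Let $\vv$ be the right regular representation of $\GG$, so that $\Delta(x)=\vv(x\ot1)\vv^*$. By \cite[Proposition 2.6]{BSV} and its proof (after conjugation by $J\wh J$),
\begin{equation}\label{C}
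\mc C:=[C_0(\GG^c)\,C_0(\wh\GG)]=[(\eta^*\ot1)\vv(1\ot\zeta)\mid\eta,\zeta\in H]
\end{equation}
is a \cs-algebra, and $\GG$ is \emph{regular} exactly when $\mc C=\bk(H)$.

\subsection{Representations}

A (left) \emph{representation} of $\GG$ on a Hilbert module $X$ is a unitary $u\in\mc L(C_0(\GG)\ot X)$ with $(\Delta\ot\id)(u)=u_{13}u_{23}$, that is,
\begin{equation}\label{corep}
u_{23}\ww_{12}u_{23}^*=\ww_{12}u_{13}.
\end{equation}
Such unitaries correspond to representations of $C_0^u(\wh\GG)$. There is a dense subspace $L^1_\sharp(\GG)\subseteq L^1(\GG)$ with an involution $\omega\mapsto\omega^\sharp$ such that $(\omega\ot\id)(u)^*=(\omega^\sharp\ot\id)(u)$ for all representations $u$ \cite{Kus}. The same applies to $\wh\GG$.

\subsection{Crossed Products}

A \emph{dynamical system} $(\GG,A,\alpha)$ consists of $\GG$, a nonzero \cs-algebra $A$, and a nondegenerate homomorphism $\alpha\colon A\to M(C_0(\GG)\ot A)$ such that
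\[
(\id\ot\alpha)\alpha=(\Delta\ot\id)\alpha,\qquad[(C_0(\GG)\ot1)\alpha(A)]=C_0(\GG)\ot A .
\]
The second equation is the Podle\'s condition. The symbol $\ltimes$ always denotes the full crossed product, and we abbreviate
\[
B=\wh\GG^\op\ltimes(\GG\ltimes A),
\]
where $\wh\GG^\op$ acts by the dual action. The quantum group $\GG$ is \emph{strongly regular} if $\GG\ltimes C_0(\GG)\cong\bk(H)$. Strong regularity implies regularity \cite[\S2.3]{Vae}.

\section{Heisenberg Representations}\label{hrep}

Fix a dynamical system $(\GG,A,\alpha)$. The following is \cite[Definition 3.1]{HHKT}, written in terms of unitaries. In the notation used there, $u$ is the representation of $\GG$ attached to $\wh\rho$, and $v$ is the flip of the right representation of $\wh\GG$ attached to $\rho^c$.

\begin{Def}\label{heirep}
A \emph{Heisenberg triple} $(u,v,\pi)$ on a Hilbert module $X$ consists of representations $u$ of $\GG$, $v$ of $\wh\GG$, and $\pi$ of $A$ on $X$ such that
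\begin{enumerate}
\item[(R1)] $u^*(1\ot\pi(a))u=(\id\ot\pi)\alpha(a)$ for $a\in A$,
\item[(R2)] $v_{23}u_{13}=\ww_{12}u_{13}v_{23}$,
\item[(R3)] $v$ commutes with $1\ot\pi(A)$.
\end{enumerate}
A \emph{Heisenberg representation} is a Heisenberg triple on a Hilbert $A$-module. The \emph{Schr\"odinger representation} is the triple $(\ww\ot1,\chi(\wh\vv)\ot1,\alpha)$ on $H\ot A$. The system is \emph{Stone--von Neumann unique} if every Heisenberg representation is unitarily equivalent to a direct sum of copies of the Schr\"odinger representation.
\end{Def}

By \cite[Proposition 3.9]{HHKT}, whose proof does not depend on the coefficient algebra of $X$, Heisenberg triples on $X$ correspond to representations $\sigma$ of $B$ on $X$. More precisely, there are multipliers $j(a)$, $b_\omega$, $c_{\wh\omega}$ of $B$, depending boundedly and linearly on $a\in A$, $\omega\in L^1(\GG)$, and $\wh\omega\in L^1(\wh\GG)$, such that
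\[
\sigma(j(a))=\pi(a),\qquad\sigma(b_\omega)=(\omega\ot\id)(u),\qquad\sigma(c_{\wh\omega})=(\wh\omega\ot\id)(v),
\]
and the products $c_{\wh\omega}b_\omega j(a)$ span a dense subspace of $B$. Let $B_0$ be the $*$-algebra generated by those products for which $\omega\in L^1_\sharp(\GG)$ and $\wh\omega\in L^1_\sharp(\wh\GG)$. It is dense in $B$, and each of its elements is a noncommutative polynomial, \emph{without adjoints}, in finitely many of the multipliers $j(a)$, $b_\omega$, $c_{\wh\omega}$.

We denote the Schr\"odinger representation of $B$ by $\Phi\colon B\to\mc L(H\ot A)=M(\bk(H)\ot A)$. Its image is
\begin{equation}\label{image}
\Phi(B)=[(\mc C\ot1)\alpha(A)].
\end{equation}
For injective $\alpha$ this is the reduced iterated crossed product \cite[\S1.3]{NT}, and the equality $\Phi(B)=\bk(H)\ot A$ is Takesaki--Takai duality. This equality holds whenever $\GG$ is regular, by the Podle\'s condition. In that case $\alpha$ is called \emph{maximal} if $\Phi$ is injective.

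For a representation $\pi$ of $A$ on a Hilbert module $Y$, let $\Phi_\pi=(\id\ot\pi)\circ\Phi$, a representation of $B$ on $H\ot Y$.

\begin{Lem}\label{intertwine}
The adjointable intertwiners from $\Phi_{\pi_1}$ to $\Phi_{\pi_2}$ are exactly the operators $1\ot T$, where $T$ is an adjointable intertwiner from $\pi_1$ to $\pi_2$.
\end{Lem}

\begin{proof}
These operators clearly intertwine. Conversely, an intertwiner commutes with $C_0(\GG^c)\ot1$ and $C_0(\wh\GG)\ot1$, so by Lemma~\ref{schur} it has the form $1\ot T$. Slicing shows that $T\pi_1(a')=\pi_2(a')T$ for $a'=(\omega\ot\id)\alpha(a)$. These elements span a dense subspace of $A$ by the Podle\'s condition.
\end{proof}

For the rest of this section, $\sigma$ is a representation of $B$ on a nonzero Hilbert space $K$, with Heisenberg triple $(u,v,\pi)$. We will compare $\sigma$ with the representation
\[
\wt\sigma(x)=u\,\Phi_\pi(x)\,u^*\qquad(x\in M(B))
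\]
on $H\ot K$. Note that $\|\wt\sigma(x)\|\le\|\Phi(x)\|$ for $x\in M(B)$.

\begin{Lem}\label{tilde}
We have
\[
\wt\sigma(j(a))=1\ot\pi(a),\qquad
\wt\sigma(b_\omega)=(\omega\ot\id\ot\id)(\ww_{12}u_{13}),\qquad
\wt\sigma(c_{\wh\omega})=(\id\ot\wh\omega)(\wh\vv)\ot1 .
\]
If $x=j(a)$ or $x=b_\omega$, then $\wt\sigma(x)=v(1\ot\sigma(x))v^*\in L^\infty(\wh\GG)\vot\bb(K)$.
\end{Lem}

\begin{proof}
The three formulas follow respectively from (R1), from \eqref{corep}, and from the fact that $u$ commutes with $L^\infty(\GG)'\ot1$. The last assertion follows from (R3) and (R2).
\end{proof}

Next, for a positive operator $T\in\bb(K)$ put
\[
\beta(T)=v^*(1\ot T)v,\qquad I(T)=\sup_\phi\,\wh\psi\bigl((\id\ot\phi)\beta(T)\bigr),
\]
where $\phi$ runs through the normal states of $\bb(K)$. As $\wh\psi$ is normal, $I$ is countably subadditive. The next lemma rests on the stable equivalence of $v$ with the regular representation, which is due to Baaj and Skandalis \cite[Proposition A.10]{BS}.

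\begin{Lem}\label{integrable}
There is a net of positive contractions $T_i\in\bb(K)$ with $I(T_i)<\infty$ and $T_i\to1$ weakly.
\end{Lem}

\begin{proof}
Exchanging the first two legs in (R2) gives $u_{23}v_{13}u_{23}^*=\wh\ww_{12}v_{13}$. By \eqref{corep} for $\wh\GG$, the right hand side equals $v_{23}\wh\ww_{12}v_{23}^*$. Thus the unitary $Z=v^*u$ on $H\ot K$ satisfies $Z_{23}v_{13}=\wh\ww_{12}Z_{23}$. Fix a unit vector $\zeta\in H$ and define a normal unital completely positive map $E\colon L^\infty(\wh\GG)\to\bb(K)$ by $E(y)=(\omega_\zeta\ot\id)(Z^*(y\ot1)Z)$. For $y\ge0$,
\[
\beta(E(y))=(\id\ot\omega_\zeta\ot\id)\bigl(Z_{23}^*\wh\ww_{12}^*(1\ot y\ot1)\wh\ww_{12}Z_{23}\bigr)=(\id\ot E)\wh\Delta(y),
\]
so $I(E(y))=\wh\psi(y)$ by \eqref{inv}. Take $T_i=E(y_i)$, where the $y_i$ are positive contractions of finite weight converging weakly to $1$.
\end{proof}

We come to the key estimate. Informally, the map $\xi\mapsto v(\wh\Gamma(1)\ot\xi)$ intertwines $\sigma$ with $\wt\sigma$, but it is not defined unless $\wh\psi$ is finite. It becomes bounded once we damp \emph{either} of the two tensor legs. We damp \emph{both}, in such a way that a given element of $B_0$ still acts boundedly, and the spare factor yields the inequality.

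\begin{Prop}\label{key}
Let $f\in B_0$ and $0\ne\xi_0\in K$. There are bounded operators $Q\colon K\to H\ot K$ and $f_1\in\bb(H\ot K)$ and a constant $C$ such that $Q\xi_0\ne0$ and
\begin{equation}\label{estimate}
\|Q\,p(\sigma(f))\|\le C\,\|p(\Phi(f))\|^{1/2}\,\|p(f_1)\|^{1/2}
\end{equation}
for every polynomial $p$.
\end{Prop}

\begin{proof}
Write $f$ as a polynomial in finitely many multipliers $j(a_i)$, $b_{\omega_i}$, $c_{\wh\omega_i}$, where $\omega_i=\la\zeta_i',\cdot\,\zeta_i\ra$ and $\wh\omega_i=\la\eta_i',\cdot\,\eta_i\ra$ for vectors in $H$. Put $\mu=\sum_i\omega_{\eta_i}\in L^1(\wh\GG)^+$, and define a normal completely positive map on $\bb(K)$ by
\[
\Theta(T)=\sum_i\pi(a_i)^*T\pi(a_i)+\sum_i(\omega_{\zeta_i}\ot\id)\bigl(u^*(1\ot T)u\bigr).
\]

\emph{Step 1: two weights.}
Since $\ww_{12}$ commutes with $T_3=1\ot1\ot T$, condition (R2) gives
\[
v_{23}^*u_{13}^*T_3u_{13}v_{23}=u_{13}^*v_{23}^*T_3v_{23}u_{13}.
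\]
Together with (R3), this shows that $\beta\circ\Theta=(\id\ot\Theta)\circ\beta$. Consequently $I(\Theta(T))\le\|\Theta\|\,I(T)$ for $T\ge0$.

By Lemma~\ref{integrable} there is $R_0\ge0$ with $I(R_0)<\infty$ and $(\id\ot\omega_{\xi_0})\beta(R_0)\ne0$. The faithful normal weight $\wh\psi$ is the supremum of the normal positive functionals that it dominates, so there is such a functional $\nu_0\le\wh\psi$ with $(\nu_0\ot\omega_{\xi_0})\beta(R_0)>0$. Choose $\varepsilon>0$ with $\varepsilon\|\Theta\|\le\frac12$ and $\varepsilon\mu(1)\le\frac12$, and form the norm convergent series
\[
R=\sum_{n\ge0}\varepsilon^n\,\Theta^n(R_0),\qquad\nu=\nu_0+\sum_{n\ge1}\varepsilon^n\,\nu_0\star\mu^{\star n}.
\]
By \eqref{inv} we have $\nu_0\star\mu^{\star n}\le\mu(1)^n\wh\psi$. Therefore
\begin{equation}\label{weights}
I(R)\le2I(R_0)<\infty,\qquad\Theta(R)\le\varepsilon^{-1}R,\qquad\nu\le2\wh\psi,\qquad\nu\star\mu\le\varepsilon^{-1}\nu .
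\end{equation}
Let $r=R^{1/2}$, and write $\nu=\omega_\vartheta$ with $\vartheta\in H$. Since $\nu\le2\wh\psi$, the formula $s\,\wh\Gamma(y)=y\vartheta$ defines a bounded operator $s\in L^\infty(\wh\GG)'$.

\emph{Step 2: two factorizations of $Q$.}
Define bounded operators $K\to H\ot K$ by
\[
Q_1\xi=v(\vartheta\ot\xi),\qquad Q=(1\ot r)Q_1 .
\]
Then $\|Q\xi_0\|^2=(\nu\ot\omega_{\xi_0})\beta(R)\ge(\nu_0\ot\omega_{\xi_0})\beta(R_0)>0$. Let $(e_k)$ be an orthonormal basis of $K$, and for $\xi\in K$ put $y_k(\xi)=(\id\ot\la re_k,\cdot\,\xi\ra)(v)\in L^\infty(\wh\GG)$. Then
\begin{equation}\label{expand}
Q\xi=\sum_ky_k(\xi)\vartheta\ot e_k,\qquad\sum_ky_k(\xi)^*y_k(\xi)=(\id\ot\omega_\xi)\beta(R).
\end{equation}
Hence $Q_2\xi=\sum_k\wh\Gamma(y_k(\xi))\ot e_k$ defines an operator with $\|Q_2\|^2\le I(R)$, and $Q=(s\ot1)Q_2$.

Given $\tau>0$, let $q$ be the spectral projection of $r$ for $[\tau,\infty)$, and set $Q'=(1\ot qr^{-1})Q_2$ and $Q''=(1\ot(1-q)r)Q_1$. Then $(s\ot r)Q'=(1\ot q)Q$ and $Q''=(1\ot(1-q))Q$, so
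\begin{equation}\label{split}
Q=(s\ot r)Q'+Q'',\qquad\|Q'\|\le\tau^{-1}\|Q_2\|,\qquad\|Q''\|\le\tau\|Q_1\|.
\end{equation}

\emph{Step 3: the operator $f_1$.}
Let $\mc A$ be the set of pairs $(x,x_1)\in M(B)\times\bb(H\ot K)$ such that
\begin{equation}\label{pairs}
(s\ot r)\,\wt\sigma(x)=x_1\,(s\ot r)\qquad\text{and}\qquad Q\,\sigma(x)=x_1\,Q .
\end{equation}
It is a unital subalgebra. We claim that each of $j(a_i)$, $b_{\omega_i}$, $c_{\wh\omega_i}$ is the first member of a pair in $\mc A$.

Let $x=j(a_i)$ or $x=b_{\omega_i}$. By Lemma~\ref{tilde}, in the first case $\wt\sigma(x)^*(1\ot R)\wt\sigma(x)=1\ot\pi(a_i)^*R\pi(a_i)$. In the second case,
\begin{align*}
\wt\sigma(x)^*(1\ot R)\wt\sigma(x)
&=(\omega_{\zeta_i}\ot\id\ot\id)\bigl(u_{13}^*\ww_{12}^*(\zeta_i'\zeta_i'^*\ot1\ot R)\ww_{12}u_{13}\bigr)\\
&\le\|\zeta_i'\|^2\;1\ot(\omega_{\zeta_i}\ot\id)\bigl(u^*(1\ot R)u\bigr).
\end{align*}
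In both cases, \eqref{weights} bounds the result by a multiple of $1\ot R$. Douglas' factorization lemma, applied in the von Neumann algebra $L^\infty(\wh\GG)\vot\bb(K)$, gives an element $x_1$ of this algebra with $(1\ot r)\wt\sigma(x)=x_1(1\ot r)$. Since $s\ot1$ commutes with $x_1$, the first equation in \eqref{pairs} holds. The second follows from $Q_1\sigma(x)=\wt\sigma(x)Q_1$, which is a consequence of the last assertion of Lemma~\ref{tilde}.

Now let $x=c_{\wh\omega_i}$, and put $L(y)=(\id\ot\wh\omega_i)\wh\Delta(y)$ for $y\in L^\infty(\wh\GG)$. Since $L(y)^*L(y)\le\|\eta_i'\|^2(\id\ot\omega_{\eta_i})\wh\Delta(y^*y)$, it follows from \eqref{weights} that
\[
\|L(y)\vartheta\|^2\le\|\eta_i'\|^2(\nu\star\mu)(y^*y)\le\varepsilon^{-1}\|\eta_i'\|^2\|y\vartheta\|^2 .
\]
So there is $\ell\in\bb(H)$ with $\ell y\vartheta=L(y)\vartheta$ for all $y$. Take $x_1=\ell\ot1$. By \eqref{rightreg} we have $s\,(\id\ot\wh\omega_i)(\wh\vv)=\ell s$, which gives the first equation in \eqref{pairs}. The relation $(\wh\Delta\ot\id)(v)=v_{13}v_{23}$ implies $y_k(\sigma(x)\xi)=L(y_k(\xi))$, and the second equation follows from \eqref{expand}.

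This proves the claim. Hence there is $f_1$ with $(f,f_1)\in\mc A$, and $(p(f),p(f_1))\in\mc A$ for every polynomial $p$.

\emph{Step 4: the estimate.}
By \eqref{pairs} and \eqref{split},
\[
Q\,p(\sigma(f))=p(f_1)Q=(s\ot r)\,p(\wt\sigma(f))\,Q'+p(f_1)\,Q'' .
\]
Thus, for every $\tau>0$,
\[
\|Q\,p(\sigma(f))\|\le\tau^{-1}\|s\|\,\|r\|\,\|Q_2\|\,\|p(\Phi(f))\|+\tau\,\|Q_1\|\,\|p(f_1)\|.
\]
Taking the infimum over $\tau$ gives \eqref{estimate} with $C=2(\|s\|\,\|r\|\,\|Q_1\|\,\|Q_2\|)^{1/2}$.
\end{proof}

\section{The Covariant Stone--von Neumann Theorem}\label{sec:main}

We apply Proposition~\ref{key} to polynomials supplied by the classical fact that a countable compact set has capacity zero. We include the short proof.

\begin{Lem}\label{capacity}
Let $E\subseteq\br$ be nonempty, countable, and compact, and let $\delta>0$. There is a nonconstant monic polynomial $p$ with all its zeros in $E$ and $|p|\le\delta^{\deg p}$ on $E$.
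\end{Lem}

\begin{proof}
After rescaling, we may assume that $E$ has diameter at most $1$, and then that $\delta<1$. List $E$ as $t_1,t_2,\dots$, allowing repetitions. The continuous functions $g_n(t)=\prod_{k\le n}|t-t_k|^{2^{-k}}$ decrease to $0$ on $E$. By Dini's theorem, $g_n\le\delta$ on $E$ for some $n$. The polynomial $p(t)=\prod_{k\le n}(t-t_k)^{2^{n-k}}$ has degree $2^n-1$, and $|p|=g_n^{2^n}\le\delta^{2^n}\le\delta^{\deg p}$ on $E$.
\end{proof}

\begin{Thm}\label{faithful}
Let $(\GG,A,\alpha)$ be a dynamical system. If every self-adjoint element of $\Phi(B)$ has countable spectrum, then $\Phi$ is injective.
\end{Thm}

\begin{proof}
Let $\sigma$ be a faithful representation of $B$ on a Hilbert space $K$. As $B_0$ is dense, it suffices to prove that $\|\sigma(f)\|\le\|\Phi(f)\|$ for $f=x^*x$ with $x\in B_0$. Put $\rho=\|\Phi(f)\|$ and suppose that $\|\sigma(f)\|>\rho$. Then for some $\varepsilon>0$, the spectral subspace of $\sigma(f)$ for $[\rho+\varepsilon,\infty)$ contains a unit vector $\xi_0$. Let $Q$, $f_1$, and $C$ be given by Proposition~\ref{key}.

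Take $\delta>0$ so small that
\[
\kappa:=\varepsilon^{-1}\bigl(\delta(\|f_1\|+\rho)\bigr)^{1/2}\le1,
\]
and apply Lemma~\ref{capacity} to the spectrum of $\Phi(f)$. We obtain a monic polynomial $p$ of some degree $d\ge1$, with all its zeros in $[0,\rho]$, such that $\|p(\Phi(f))\|\le\delta^d$. Factoring $p$, we see that $\|p(f_1)\|\le(\|f_1\|+\rho)^d$ and that $|p|\ge\varepsilon^d$ on $[\rho+\varepsilon,\infty)$. By the latter inequality, $\xi_0=p(\sigma(f))\xi$ for a vector $\xi$ with $\|\xi\|\le\varepsilon^{-d}$. Now \eqref{estimate} yields
\[
\|Q\xi_0\|\le\varepsilon^{-d}\,\|Q\,p(\sigma(f))\|\le C\kappa^d\le C\kappa .
\]
Since $Q$, $f_1$, and $C$ do not depend on $\delta$, we may let $\delta\to0$ and conclude that $Q\xi_0=0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{strong}
Let $\GG$ be a regular locally compact quantum group. Then
\begin{enumerate}
\item every action of $\GG$ on a scattered \cs-algebra, and in particular on an elementary one, is maximal;
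\item $\GG$ is strongly regular.
\end{enumerate}
\end{corollary}

\begin{proof}
If $A$ is scattered, so is $\Phi(B)=\bk(H)\ot A$, and Theorem~\ref{faithful} gives (1). In particular the trivial action on $\bc$ is maximal. For regular $\GG$ this is equivalent to strong regularity, by \cite[Proposition 2.2]{HHKT}.
\end{proof}

\begin{remark}
Regularity may therefore be substituted for strong regularity wherever the latter is assumed, as in \cite{Vae} and \cite{CDK}. Some restriction on the algebra is needed in (1), since the canonical coaction of a nonamenable group $G$ on $C_r^*(G)$ is not maximal \cite[Examples 3.2]{EKQ}.
\end{remark}

We can now prove the main result, which contains Theorems 4.3 and 4.6 of \cite{HHKT}.

\begin{Thm}\label{main}
Let $\GG$ be any locally compact quantum group, acting by $\alpha$ on any nonzero \cs-algebra $A$. The following are equivalent:
\begin{enumerate}
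\item $(\GG,A,\alpha)$ is Stone--von Neumann unique;
\item $B=\wh\GG^\op\ltimes(\GG\ltimes A)$ is elementary;
\item $A$ is elementary and $\Phi(B)=\bk(L^2(\GG))\ot A$;
\item $\Phi(B)$ is elementary.
\end{enumerate}
\end{Thm}

\begin{proof}
We first show that each of (1) and (2) forces $A$ to be elementary.

Assume (1), and fix an irreducible representation $\theta$ of $B$ on a Hilbert space $K$. For a nonzero closed ideal $A_0\subseteq A$, the representation $\theta\ot1$ on the Hilbert $A$-module $K\ot A_0$ is a nonzero multiple of $\Phi$. The inner products of $K\ot A_0$ lie in $A_0$, while $H\ot A$ is full, so $A_0=A$. Thus $A$ is simple, and the center of $M(A)$ is $\bc1$. By Lemma~\ref{intertwine}, applied to left multiplication on $A$, the commutant of $\Phi$ in $\mc L(H\ot A)$ is $\bc1$.

On the other hand, the commutant of $\theta\ot1$ in $\mc L(K\ot A)$ is $1\ot M(A)$, by Lemma~\ref{schur}. Decompose $K\ot A$ into copies of the Schr\"odinger representation. The projection onto one copy has the form $1\ot e$, where $e\in M(A)$ is a nonzero projection with $eM(A)e=\bc e$. Since $eAe\neq0$, it follows that $e\in A$ and $eAe=\bc e$. As $A$ is simple, $Ae$ is an $A$--$\bc$ imprimitivity bimodule, so $A$ is elementary.

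Assume (2). Let $\pi_0$ be an irreducible representation of $A$, and let $\pi$ be any representation of $A$ on a Hilbert space. By Lemma~\ref{intertwine}, $\Phi_{\pi_0}$ is irreducible. Since $B$ is elementary, $\Phi_\pi$ is unitarily equivalent to a multiple $\bigoplus\Phi_{\pi_0}=\Phi_{\bigoplus\pi_0}$. By Lemma~\ref{intertwine} again, $\pi$ is unitarily equivalent to $\bigoplus\pi_0$. So $A$ is elementary by Lemma~\ref{elem}.

Now suppose that $A=\bk(H_0)$. The equivalence $X\mapsto X\ot_AH_0$ carries $\Phi$ to the irreducible representation $\Phi_{\id}$ on $H\ot H_0$. Hence (1) says that every representation of $B$ on a Hilbert space is a multiple of $\Phi_{\id}$, which by Lemma~\ref{elem} is equivalent to (2). If (2) holds, the irreducible representation $\Phi_{\id}$ has image $\bk(H\ot H_0)$, and so $\Phi(B)=\bk(H)\ot A$.

We have proved that (1)$\Leftrightarrow$(2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is clear. Finally, compact operators have countable spectrum, so (4) implies that $B\cong\Phi(B)$ by Theorem~\ref{faithful}. This gives (2).
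\end{proof}

\begin{corollary}\label{regular}
Let $(\GG,A,\alpha)$ be a dynamical system.
\begin{enumerate}
\item If $\GG$ is regular, the system is Stone--von Neumann unique if and only if $A$ is elementary.
\item If $\alpha$ is trivial or $A$ is unital, the system is Stone--von Neumann unique if and only if $A$ is elementary and $\GG$ is regular.
\end{enumerate}
In particular, the Mackey--Stone--von Neumann Theorem, which is the case $A=\bc$, holds for $\GG$ if and only if $\GG$ is regular.
\end{corollary}

\begin{proof}
For regular $\GG$ the equality $\Phi(B)=\bk(H)\ot A$ always holds, which proves (1). By \eqref{image}, $\Phi(B)=\mc C\ot A$ if $\alpha$ is trivial, and $\Phi(B)\supseteq\mc C\ot1$ if $A$ is unital. In either case, condition (3) of Theorem~\ref{main} gives $\mc C\subseteq\bk(H)$. Since $\mc C$ is irreducible, $\GG$ is then regular.
\end{proof}

\begin{remark}
In \cite{HHKT}, the passage from a one-point spectrum to an elementary algebra requires separability, because it is consistent with ZFC that Naimark's problem has a negative answer \cite{AW}. Theorem~\ref{main} shows that Stone--von Neumann uniqueness is not affected by this issue. It also shows that the one-point spectrum condition is, consistently, strictly weaker than uniqueness: let the trivial group act on the algebra of \cite{AW}.
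\end{remark}

\section{A Non-Regular Example}\label{sec:example}

Corollary~\ref{regular} suggests that uniqueness might always be equivalent to $A$ being elementary and $\GG$ being regular. We show that it is not, using the quantum $ax+b$ group of Baaj and Skandalis. The example was suggested by the fact that this quantum group is a cocycle twist of the dual of the classical $ax+b$ group \cite{Sta,BGNT}, and by the regular cocycles of Neshveyev and Tuset \cite{NT}. Our verification uses only the description of bicrossed products in \cite[\S3]{BSV}.

Let $G$ be the group of affine transformations of $\br$, and put $x*y=x+y-xy$, so that $1-x*y=(1-x)(1-y)$. The stabilizer $G_1$ of the point $1$ consists of the maps $g_x\colon y\mapsto x*y$ with $x\ne1$. The stabilizer $G_2$ of $0$ consists of the dilations. The set $G_1G_2=\{k\in G\mid k(0)\ne1\}$ is conull, so $G_1,G_2$ is a matched pair. Let $\GG$ be its bicrossed product. Since $G_1G_2\ne G$, the quantum group $\GG$ is not regular \cite[\S3]{BSV}.

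Let $\mc H=L^2(\br^\times,dx/|x|)$. All integrals and Jacobians below refer to this measure in each variable. A birational transformation $\phi$ of $\br^n$ induces the unitary $\xi\mapsto|\Jac\phi|^{1/2}\,\xi\circ\phi$ on $\mc H^{\ot n}$. Let $S=C_0(\br)\rtimes\br^\times\subseteq\bb(\mc H)$ be the closure of the set of operators
\[
(T_k\xi)(x)=\int k(x,t)\,\xi(tx)\,\frac{dt}{|t|},\qquad k\in C_c(\br\times\br^\times).
\]

By \cite[Definition 3.3]{BSV}, we have $H=L^2(G_2\times G_1)$, and $\vv$ is induced by the transformation $(s,g,t,h)\mapsto(s,\,g\,p_1(t'h),\,t',\,h)$, where $t'=p_2(sg)^{-1}t$ and $p_1,p_2$ are the components of the decomposition $G_1G_2$. We use the coordinates $(x,x')=(sg(0),g(0))$ and $(y,y')=(th(0),h(0))$. Then $p_1(sg)=g_x$, and $p_2(sg)$ is the dilation by $\frac{x(1-x')}{x'(1-x)}$. In these coordinates $H=\mc H\ot\mc H$ and $L^\infty(\GG)=\bb(\mc H)\ot1$, and $C_0(\GG)=S\ot1$ by \cite[Proposition 3.6]{BSV}. The unitary $\vv$ is induced by
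\begin{equation}\label{Vformula}
(x,x',y,y')\longmapsto\Bigl(n,\ \frac{x'n}{x},\ y_1,\ y'\Bigr),\qquad n=x*y,\quad y_1=\frac{x'(1-x)}{x(1-x')}\,y .
\end{equation}
Note that $x'*y_1=x'n/x$. The last three components in \eqref{Vformula} are functions of $x/n$, $x'$, and $y'$. So, identifying $L^\infty(\GG)$ with $\bb(\mc H)$, we obtain
\begin{equation}\label{Dformula}
\Delta(T)=Z(T\ot1)Z^*,\qquad\text{where $Z$ is induced by }(x,y)\mapsto(n,\,x/n).
\end{equation}

\begin{Thm}\label{example}
Let $A=\bk(\mc H)$, and let $U$ be the unitary on $\mc H\ot\mc H$ given by
\[
(U\xi)(x,z)=\xi\Bigl(\frac{x}{(1-x)z},\ (1-x)z\Bigr).
\]
Then $\alpha(a)=U(1\ot a)U^*$ is an action of the non-regular quantum group $\GG$ on $A$, and $(\GG,A,\alpha)$ is Stone--von Neumann unique.
\end{Thm}

\begin{proof}
\emph{Step 1: the action identity.}
We have $U=U_1U_2$, where $U_1$ and $U_2$ are induced by the measure preserving maps $(x,z)\mapsto(x,(1-x)z)$ and $(x,z)\mapsto(x/z,z)$. These unitaries are multipliers of $C_0(\br\setminus\{1\})\ot C^*(\br^\times)$ and of $C^*(\br^\times)\ot C_0(\br^\times)$, respectively. Both $C_0(\br\setminus\{1\})$ and $C^*(\br^\times)$ act nondegenerately on $S$ as multipliers \cite[Proposition 3.6]{BSV}. Hence $U\in M(S\ot A)$, and $\alpha\colon A\to M(S\ot A)$ is a nondegenerate homomorphism.

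The operators $(\id\ot\alpha)\alpha(a)$ and $(\Delta\ot\id)\alpha(a)$ are the conjugates of $1\ot1\ot a$ by $U_{23}U_{13}$ and by $Z_{12}U_{13}$. With $w=(1-n)z$, these two unitaries are induced by the maps sending $(x,y,z)$ to
\[
\Bigl(\frac xw,\ \frac{(1-x)y}{w},\ w\Bigr)\qquad\text{and}\qquad\Bigl(\frac nw,\ \frac xn,\ w\Bigr).
\]
The second is the first followed by $(p,q,w)\mapsto(p+q,\,p/(p+q),\,w)$, and the unitary induced by this last map commutes with $1\ot1\ot a$. So the two conjugates agree.

\emph{Step 2: the Podle\'s condition.}
Since $U$ is a unitary multiplier of $S\ot A$, it suffices to show that the operators $(T_k\ot1)U(1\ot\zeta)\colon\mc H\to\mc H\ot\mc H$, for $\zeta\in\mc H$, have closed span $S\ot\mc H$. The latter space is the closure of the set of operators
\[
(T_F\xi)(x,z)=\int F(x,t',z)\,\xi(t'x)\,\frac{dt'}{|t'|},\qquad F\in C_c(\br\times\br^\times\times\br^\times),
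\]
and $F\mapsto T_F$ is continuous for the inductive limit topology.

Let $O=\{(x,t)\mid tx\ne1\}$ and $O'=\{(x,t',z)\mid t'zx\ne-1\}$. The complement of each of these sets is a null set, and it meets any compact set in a compact subset of $\{x\ne0\}$. Cutting off $k$ or $F$ near that subset changes $T_k$ or $T_F$ by an operator of arbitrarily small Hilbert--Schmidt norm. So we may restrict attention to $k\in C_c(O)$, $\zeta\in C_c(\br^\times)$, and $F\in C_c(O')$. The map
\[
(x,t,w)\longmapsto(x,t',z)=\Bigl(x,\ \frac tw,\ \frac{w}{1-tx}\Bigr)
\]
is a homeomorphism of $O\times\br^\times$ onto $O'$, and substituting $t'$ for $t$ in the integral gives
\[
(T_k\ot1)U(1\ot\zeta)=T_F,\qquad F(x,t',z)=|1-tx|\,k(x,t)\,\zeta(w).
\]
These functions $F$ lie in $C_c(O')$ and span a subspace which is dense for the inductive limit topology. Thus $\alpha$ is an action.

\emph{Step 3: compactness.}
Let $c=(\eta^*\ot1)\vv(1\ot\zeta_1\ot\zeta_2)$, where $\eta\in C_c(\br^\times\times\br^\times)$ and $\zeta_1,\zeta_2\in C_c(\br^\times)$. By \eqref{C}, such operators span a dense subspace of $\mc C$. We show that for $\zeta_0\in C_c(\br^\times)$ the operator
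\[
T=(c\ot1)\,U_{13}\,(1\ot1\ot\zeta_0)\colon H\to H\ot\mc H
\]
is Hilbert--Schmidt. Group the variables as $\mathbf x=(x,x')$, $\mathbf y=(y,z)$, $\mathbf m=(m,m')$, and $\mathbf w=(y_1,w)$, where $w=(1-n)z$, $m=n/w$, and $m'=x'n/x$. Let $\Psi$ be the birational map $(\mathbf x,\mathbf y)\mapsto(\mathbf m,\mathbf w)$. By \eqref{Vformula},
\[
(T\xi)(y,y',z)=\zeta_2(y')\int\overline{\eta(\mathbf x)}\,|\Jac\Psi|^{1/2}\,\xi(\mathbf m)\,\zeta_1(y_1)\,\zeta_0(w)\,d\mathbf x .
\]
The map $\mathbf x\mapsto\mathbf m$ is birational for almost every fixed $\mathbf y$, and $\mathbf y\mapsto\mathbf w$ is birational for almost every fixed $\mathbf x$. Let $D_1$ and $D_2$ be the absolute Jacobians of $\mathbf x\mapsto\mathbf m$ with $\mathbf y$ fixed and with $\mathbf w$ fixed, respectively. Then $|\Jac\Psi|=D_2\,|\Jac(\mathbf y\mapsto\mathbf w)|$. We pass to the variable $\mathbf m$ to read off the kernel of $T$, and then integrate its squared modulus in the variables $(\mathbf x,\mathbf w)$. This gives
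\[
\|T\|_{\mathrm{HS}}^2=\|\zeta_2\|^2\iint|\eta(\mathbf x)|^2\,|\zeta_1(y_1)|^2\,|\zeta_0(w)|^2\,\frac{D_2}{D_1}\,d\mathbf x\,d\mathbf w .
\]
Both Jacobian matrices are triangular. With $\mathbf y$ fixed, $m=n/((1-n)z)$ depends only on $x$, and $m'$ is proportional to $x'$. With $\mathbf w$ fixed, $m'=x'*y_1$ depends only on $x'$, and $m=xm'/(x'w)$ is proportional to $x$. Taking logarithmic derivatives, we find
\[
D_1=\Bigl|\frac{x}{n(1-x)}\Bigr|,\qquad D_2=\Bigl|\frac{x(1-y_1)}{n}\Bigr|,\qquad\frac{D_2}{D_1}=|1-x|\,|1-y_1| .
\]
The quotient is bounded on the support of the integrand, so $T$ is Hilbert--Schmidt.

It follows that $(c\ot1)\alpha(\zeta_0\zeta^*)=T(1\ot1\ot\zeta^*)U_{13}^*$ is compact for every $\zeta\in\mc H$. By \eqref{image}, $\Phi(B)$ consists of compact operators on $H\ot\mc H$, and by Lemma~\ref{intertwine} it acts irreducibly. Hence $\Phi(B)=\bk(H)\ot A$, and Theorem~\ref{main} completes the proof.
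\end{proof}

\end{document}
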